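\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\gd}{G_\delta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\rest}{{\upharpoonright}}

\title[Pseudocompact topologies and refinements]{Pseudocompact topologies and refinements without infinite compact subsets, in ZFC}
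\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H11, 22A05; Secondary 20K45, 54A25, 43A40}
\keywords{Pseudocompact group, $\gd$-dense, $h$-embedded, property $\sharp$, refinement, reflexive group}

\begin{document}

\begin{abstract}
We prove in ZFC that an Abelian group with a pseudocompact group topology also has one in which every character of every countable subgroup extends to a continuous character (property~$\sharp$), so that all compact sets are finite. This answers a question of Dikranjan and Shakhmatov which Galindo and Macario had answered under the Singular Cardinal Hypothesis. We also identify the weights of these topologies.

We then show that the new topology can be chosen \emph{finer} than a given pseudocompact group topology on $G$ exactly when none of the subgroups $nG$ is infinite and metrizable.

As a consequence, every pseudocompact group topology on an Abelian group has a Pontryagin reflexive pseudocompact refinement.
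\end{abstract}
\maketitle

\section{Introduction}

Pseudocompact spaces are those that carry no unbounded continuous real function. By a theorem of Comfort and Ross \cite{CRoss66}, the pseudocompact groups are the $\gd$-dense subgroups of compact groups. Close as this brings them to compact groups, they need not contain any infinite compact set.

One way to exclude infinite compact sets is to have many continuous characters. A subgroup $C$ of a topological Abelian group $G$ is \emph{$h$-embedded} \cite{Tk} if each homomorphism from $C$ to the circle is the restriction of a continuous character of $G$. Galindo and Macario \cite{GM} say that $G$ has \emph{property~$\sharp$} when this holds for all countable $C$. Hern\'andez and Macario \cite{HM} had identified this condition as the dual of pseudocompactness. A pseudocompact group with property~$\sharp$ has only finite compact subsets and is Pontryagin reflexive \cite{GM,ACDT}.

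We consider two questions. The first was posed by Dikranjan and Shakhmatov. The second is its natural strengthening, in which the original topology may not be discarded.

\begin{question}[\cite{DS05}, {\cite[Question 25]{DS07}}]\label{Q1}
If an Abelian group has a pseudocompact group topology, must it have one whose compact subsets are all finite?
\end{question}

\begin{question}\label{Q2}
When can such a topology be chosen finer than the given one?
\end{question}

Galindo and Macario \cite[Corollary 5.6 and Theorem 5.8]{GM} answered Question~\ref{Q1} affirmatively, with property~$\sharp$, for groups of cardinality at most $2^{2^\cc}$, and for all groups under the Singular Cardinal Hypothesis (SCH). Their construction requires certain invariants $\alpha$ of the group to satisfy $\kappa^\omega\le\alpha\le2^\kappa$ for some $\kappa$. They observed that this can fail in a model of Gitik and Shelah \cite{GS}, and left open whether SCH is needed. The algebraic structure of pseudocompact Abelian groups has since been described in ZFC by Dikranjan, Dorantes-Aldama and Shakhmatov \cite{DDS}, but that description does not control compact subsets.

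On the side of Question~\ref{Q2}, Comfort and van Mill \cite{CvM07} proved that every nonmetrizable pseudocompact Abelian group has a strictly finer pseudocompact group topology. Refinements of large weight had been constructed, under additional hypotheses, by Comfort and Galindo \cite{CG}.

In this paper both questions are answered in ZFC. Theorem~\ref{main} shows that every pseudocompact Abelian group admits a pseudocompact group topology with property~$\sharp$, and says which weights occur. Theorem~\ref{refine} shows that this topology can be taken finer than the original one if and only if each subgroup $nG$ is finite or nonmetrizable. With no hypothesis at all, a refinement has property~$\sharp$ modulo one compact metrizable subgroup (Theorem~\ref{modK}), and it is reflexive (Theorem~\ref{reflexive}). The method also proves the conjecture of Comfort and van Mill \cite{CvM08} on the supremum of the pseudocompact group topologies (Corollary~\ref{sup}).

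As in \cite{Tk} and \cite{GM}, we alter the coordinates of a $\gd$-dense set so as to take care of countable subgroups. SCH is avoided by letting one coordinate serve many countable subgroups (Lemma~\ref{patch}) and by a cardinal identity (Lemma~\ref{momega}). For refinements we combine a splitting argument from \cite{CvM07} with a $\Delta$-system argument (Lemma~\ref{few}), which replaces transfinite recursion when the group has more $\gd$-subgroups than elements.

\subsection*{Notation and background}
Groups are Abelian and written additively. Group topologies are Hausdorff unless the contrary is stated. We put $\T=\mathbb R/\Z$ and regard the cyclic group $\Z(n)$ as a subgroup of $\T$. A \emph{character} is a homomorphism into $\T$, continuous or not. The direct sum of copies of $A$ indexed by $X$ is $A^{(X)}$, and $r_0(A)$ is the torsion-free rank of $A$. A set $Y$ of nonzero elements is \emph{independent} if $\langle Y\rangle=\bigoplus_{y\in Y}\langle y\rangle$. Our references for algebra and set theory are \cite{Fuchs} and \cite{Jech}.

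The coordinates of a map $h$ into a power $L^\sigma$ are denoted by $h_s$, and $h_I=(h_s)_{s\in I}$ for $I\subseteq\sigma$. If $L$ is compact metrizable, a subset of $L^\sigma$ is $\gd$-dense precisely when it projects onto $L^I$ for every countable $I$.

The completion of a precompact group $G$ is written $\overline G$. The topology of $G$ is induced by its continuous characters, whose number is the weight $w(G)=w(\overline G)$ \cite{CRoss64}. For an abstract group $A$, the compact group $\Hom(A,\T)$ has weight $|A|$. Metrizable pseudocompact groups are compact, and torsion pseudocompact groups are bounded \cite[7.4]{CR88}.

For infinite $\sigma$, let $m(\sigma)$ be the least size of a $\gd$-dense subset of a compact group of weight $\sigma$. This number does not depend on the group, is nondecreasing in $\sigma$, and satisfies
\begin{equation}\label{mfacts}
\cc\le m(\sigma),\qquad \cf(m(\sigma))>\omega,\qquad m(2^\sigma)\le\sigma^\omega;
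\end{equation}
see \cite{CEG,CR85}. Every infinite pseudocompact group therefore satisfies
\begin{equation}\label{size}
\cc\le m(w(G))\le|G|\le2^{w(G)}.
\end{equation}

\section{The function $m$ and $\gd$-subgroups}

We start with the cardinal arithmetic that takes the place of SCH. It rests on the familiar fact that the branches of a tree of height $\omega$ are almost disjoint.

\begin{lemma}\label{momega}
$m(\sigma^\omega)=m(\sigma)$ for every infinite cardinal $\sigma$.
\end{lemma}

\begin{proof}
Let $S$ be the set of functions $\omega\to\sigma$ and $T$ the set of finite sequences in $\sigma$. Then $|S|=\sigma^\omega$ and $|T|=\sigma$. Take a $\gd$-dense set $D\subseteq\{0,1\}^T$ of size $m(\sigma)$. For $f\in D$ define $f^*\in\{0,1\}^S$ by
\[ f^*(x)=\limsup_{n} f(x\rest n). \]
Let $x_0,x_1,\dots$ be distinct elements of $S$ and let $\varepsilon_0,\varepsilon_1,\ldots\in\{0,1\}$. Choose $n_k$ with $x_k\rest n_k\ne x_j\rest n_k$ for all $j<k$. The countable sets $T_k=\{x_k\rest n: n\ge n_k\}$ are pairwise disjoint, so some $f\in D$ is constantly $\varepsilon_k$ on $T_k$ for every $k$. Then $f^*(x_k)=\varepsilon_k$ for every $k$. Thus $\{f^*:f\in D\}$ is $\gd$-dense, and $m(\sigma^\omega)\le m(\sigma)$. The reverse inequality holds by monotonicity.
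\end{proof}

\begin{corollary}\label{card}
If $\lambda$ is infinite and $m(\lambda)\le\kappa\le\alpha\le2^\lambda$, then
\[ m\bigl(\kappa^\omega\cdot m(\alpha)\bigr)\le\kappa. \]
\end{corollary}

\begin{proof}
Put $\mu=\max\{\kappa,\lambda\}$. If $\kappa\le\lambda^\omega$, then $m(\mu)\le m(\lambda^\omega)=m(\lambda)\le\kappa$. Otherwise $m(\mu)\le m(2^\lambda)\le\lambda^\omega<\kappa$. In both cases $m(\mu^\omega)=m(\mu)\le\kappa$. Finally, $m(\alpha)\le m(2^\lambda)\le\lambda^\omega$, so $\kappa^\omega\cdot m(\alpha)\le\mu^\omega$.
\end{proof}

Property~$\sharp$ imposes an inequality dual to the middle one in \eqref{size}.

\begin{lemma}\label{lower}
An infinite precompact group $G$ with property~$\sharp$ satisfies $m(|G|)\le w(G)$.
\end{lemma}

\begin{proof}
A nonempty $\gd$-subset of $\Hom(G,\T)$ contains all extensions of some character of some countable subgroup. Hence the $w(G)$ continuous characters form a $\gd$-dense subset of a compact group of weight $|G|$.
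\end{proof}

For a pseudocompact group $G$, let $\Lambda(G)$ be the family of kernels of continuous homomorphisms $G\to\T^\omega$. This family is closed under countable intersections and has at most $w(G)^\omega$ members. Every $\gd$-set containing $x$ contains $x+N$ for some $N\in\Lambda(G)$. So $\Lambda(G)$ is a base at $0$ for the group topology generated by the $\gd$-sets, which we call the \emph{$\gd$-topology}. The next two lemmas are standard (compare \cite{CR88,CG,CvM07}), and we include their short proofs.

\begin{lemma}\label{Lambda}
Let $G$ be a pseudocompact group and let $N\in\Lambda(G)$.
\begin{enumerate}
\item $N$ is pseudocompact, $\overline G/\overline N$ is metrizable, and $|G/N|\le\cc$.
\item If $nG$ is not metrizable, then $w(nN)=w(nG)$ and $|nN|=|nG|$.
\item $G$ is a Baire space in its $\gd$-topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $N=\ker f$ and extend $f$ to a continuous homomorphism $\bar f\colon\overline G\to\T^\omega$. Since $\ker\bar f$ is a $\gd$-set, $N=G\cap\ker\bar f$ is $\gd$-dense in it. Hence $\overline N=\ker\bar f$, and the three assertions follow.

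(2) The group $n\overline G/n\overline N$ is a quotient of $\overline G/\overline N$, so it is metrizable. Therefore $w(nN)=w(n\overline N)=w(n\overline G)=w(nG)$. In particular $nN$ is an infinite pseudocompact group, and $|nN|\ge\cc$. Its index in $nG$ is at most $\cc$, so $|nN|=|nG|$.

(3) It is enough to show that a decreasing sequence of cosets $x_k+N_k$, with $N_k\in\Lambda(G)$, has a common point. The intersection of the compact sets $x_k+\overline{N_k}$ is a nonempty $\gd$-subset of $\overline G$. It contains a point of $G$, and this point lies in every $x_k+N_k$.
\end{proof}

\begin{lemma}\label{graph}
Let $G$ be a pseudocompact group and $f$ a homomorphism from $G$ to a compact group $K$. Suppose that $f(N)$ is $\gd$-dense in $K$ for every $N\in\Lambda(G)$. Then the coarsest refinement of the topology of $G$ that makes $f$ continuous is a pseudocompact group topology.
\end{lemma}

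\begin{proof}
The refined group is topologically isomorphic to the graph of $f$ in $\overline G\times K$. Let $O\subseteq\overline G$ and $O'\subseteq K$ be nonempty $\gd$-sets. Then $O$ contains a coset $x+N$ with $x\in G$ and $N\in\Lambda(G)$, and $f(x)+f(N)$ meets $O'$. So the graph is $\gd$-dense in $\overline G\times K$.
\end{proof}

\section{Property $\sharp$ on blocks}

Call a homomorphism $h\colon A\to\T^\sigma$ \emph{full} if every character of every countable subgroup of $A$ is the restriction of a coordinate $h_s$. A full homomorphism is injective, and the topology it induces on $A$ has property~$\sharp$.

A \emph{countably directed cover} of a set $Y$ is a family $\cJ$ of subsets with union $Y$ such that the union of any countably many members is contained in a member. The following lemma turns a homomorphism into a full one by changing each coordinate on one member of such a cover.

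\begin{lemma}\label{patch}
Let $A$ be an infinite group, $Y\subseteq A$ a nonempty independent set, and $\cJ$ a countably directed cover of $Y$. Let $\sigma\ge|\cJ|\cdot m(|A|)$, and let $g\colon\langle Y\rangle\to\T^\sigma$ be a homomorphism. Then there is a full homomorphism $h\colon A\to\T^\sigma$ such that, for every countable $I\subseteq\sigma$, there is $X\in\cJ$ with
\[ h_I=g_I\quad\text{on }\langle Y\setminus X\rangle. \]
\end{lemma}

\begin{proof}
Embed each cyclic group $\langle y\rangle$ in $\T$. This embeds $\langle Y\rangle$ in the divisible group $\T^{(Y)}$, and the embedding extends to a homomorphism $j\colon A\to\T^{(Y)}$. For $X\in\cJ$ put $A_X=j^{-1}(\T^{(X)})$. Then
\[ A_X\cap\langle Y\setminus X\rangle=\{0\}, \]
and every countable subset of $A$ lies in some $A_X$.

Fix a $\gd$-dense set $\Psi\subseteq\Hom(A,\T)$ of size $m(|A|)$ and a surjection $s\mapsto(X_s,\psi_s)$ of $\sigma$ onto $\cJ\times\Psi$. Let $h_s$ be a character of $A$ that agrees with $\psi_s$ on $A_{X_s}$ and with $g_s$ on $\langle Y\setminus X_s\rangle$. It exists because these two subgroups meet trivially and $\T$ is divisible.

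Let $\varphi$ be a character of a countable subgroup $C$. Its extensions to $A$ form a nonempty $\gd$-set, so one of them, say $\psi$, belongs to $\Psi$. Choose $X\in\cJ$ with $C\subseteq A_X$ and $s$ with $(X_s,\psi_s)=(X,\psi)$. Then $h_s$ extends $\varphi$, so $h$ is full. For the last assertion, take any $X\in\cJ$ containing $\bigcup_{s\in I}X_s$.
\end{proof}

\begin{definition}
A group $A$ is a \emph{block of type $0$} if $r_0(A)$ is infinite. We then put $\rho(A)=r_0(A)$ and $L_A=\T$.

Let $p$ be a prime and $k\ge1$. An infinite group $A$ is a \emph{block of type $p^k$} if $p^kA=\{0\}$ and $|p^{k-1}A|=|A|$. We then put $\rho(A)=|A|$ and $L_A=\Z(p^k)$.
\end{definition}

In both cases all characters of $A$ take their values in $L_A$.

\begin{proposition}\label{block}
Let $A$ be a block and $\sigma$ a cardinal with $m(|A|)\le\sigma$ and $m(\sigma)\le\rho(A)$. Then there is a full homomorphism $h\colon A\to L_A^\sigma$ with $\gd$-dense image. In particular, $A$ admits a pseudocompact group topology of weight $\sigma$ with property~$\sharp$.

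Given a character $\chi$ of $A$, one can also arrange that $h'=(h_s+\chi)_{s<\sigma}$ is full and has $\gd$-dense image.
\end{proposition}

\begin{proof}
Put $\kappa=\rho(A)$ and note that $\kappa,\sigma\ge\cc$. Choose an independent set
\[ Y=\{y_{i,\xi},\,y'_{i,\xi}: i<\omega_1,\ \xi<\kappa\}\subseteq A, \]
indexed without repetitions, whose elements have infinite order (type $0$) or order $p^k$ (type $p^k$). In the second case such a set is obtained by dividing a basis of $p^{k-1}A$ by $p^{k-1}$. The sets $X_i=\{y_{j,\xi},y'_{j,\xi}:j<i,\ \xi<\kappa\}$, for $i<\omega_1$, form a countably directed cover of $Y$.

Let $\{d_\xi:\xi<\kappa\}$ be $\gd$-dense in $L_A^\sigma$, repetitions being allowed. Define a homomorphism $g\colon\langle Y\rangle\to L_A^\sigma$ by
\[ g_s(y_{i,\xi})=d_\xi(s),\qquad g_s(y'_{i,\xi})=d_\xi(s)-\chi(y'_{i,\xi}), \]
and let $h$ be given by Lemma~\ref{patch}. For each countable $I\subseteq\sigma$ there is $i<\omega_1$ such that
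\[ h_I(y_{i,\xi})=h'_I(y'_{i,\xi})=d_\xi\rest I\qquad\text{for all }\xi<\kappa. \]
Hence $h(A)$ and $h'(A)$ are $\gd$-dense. The map $h'$ is full because $h'_s$ extends a character $\varphi$ of a subgroup $C$ whenever $h_s$ extends $\varphi-\chi\rest C$.
\end{proof}

\section{Decomposing pseudocompact Abelian groups into blocks}

We use the following theorem of Dikranjan and Giordano Bruno \cite{DG}, in the form given in \cite[Lemma 4.3]{GM}.

\begin{theorem}[\cite{DG}]\label{DG}
If $G$ is a nontorsion pseudocompact group, then $m(w(nG))\le r_0(G)$ for some $n\ge1$.
\end{theorem}

The decomposition below is a variant of those in \cite[Section 6]{DS98}, \cite[Section 4]{GM} and \cite{DDS}. What we add is the inequality in (3). Note that its conclusions do not refer to the topology of $G$.

\begin{theorem}\label{decomp}
Every infinite pseudocompact group $G$ has an algebraic decomposition $G=A_0\oplus A_1\oplus\dots\oplus A_l$, $l\ge0$, with the following properties.
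\begin{enumerate}
\item If $G$ is torsion, then $A_0$ is finite. Otherwise $A_0$ is a block of type $0$ and $\rho(A_0)=r_0(G)$.
\item For $i\ge1$, $A_i$ is a block of some type $p^k$, and there is a positive integer $n_i=p^{k-1}u_i$, with $p\nmid u_i$, such that
\[ |n_iG|=|A_i|>\Bigl|n_i\bigoplus_{j\ne i}A_j\Bigr|. \]
\item Each block $A$ in the decomposition satisfies
\[ m\bigl(\rho(A)^\omega\cdot m(|A|)\bigr)\le\rho(A). \]
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is torsion, choose $n\ge1$ with $nG=\{0\}$ and put $H=\{0\}$. Otherwise take $n$ from Theorem~\ref{DG} and a pure subgroup $H\supseteq nG$ with $|H|=|nG|$ \cite[26.2]{Fuchs}. The bounded group $G/H$ is a direct sum of cyclic groups, so $H$ is a direct summand \cite[17.2 and 28.2]{Fuchs}. In either case
\[ G=H\oplus\bigoplus_{p^k\mid n}C_{p,k}, \]
where $C_{p,k}$ is a direct sum of copies of $\Z(p^k)$.

Let $A_0$ be the sum of $H$ and of those $C_{p,k}$ that are finite or have size at most $|H|$. Then (1) holds, and $|A_0|=|nG|$ if $G$ is not torsion. Each remaining $C_{p,k}$ is infinite and larger than $A_0$.

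Fix a prime $p$ for which some $C_{p,j}$ remains. Among the remaining $C_{p,j}$ of greatest size, let $C_{p,k}$ be the one with the greatest index. The sum of the remaining $C_{p,j}$ with $j\le k$ is a block of type $p^k$ and size $|C_{p,k}|$. Repeat this with the remaining $C_{p,j}$, $j>k$, until none is left. Doing so for each prime produces $A_1,\dots,A_l$.

Suppose that $A_i$ has type $p^k$, and let $u_i$ be the largest divisor of $n$ prime to $p$. The integer $n_i=p^{k-1}u_i$ annihilates every $C_{q,j}$ except possibly those with $q=p$ and $j\ge k$. The group $A_0$ and the groups $C_{p,j}$ with $j>k$ are smaller than $A_i$, while $|n_iA_i|=|A_i|$. This proves (2).

For (3) we apply Corollary~\ref{card} with $\kappa=\rho(A)$ and $\alpha=|A|$. If $A=A_0$, its hypothesis holds with $\lambda=w(nG)$, by the choice of $n$ and \eqref{size}. If $A=A_i$ with $i\ge1$, it holds with $\lambda=w(n_iG)$, by \eqref{size} applied to $n_iG$.
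\end{proof}

The next lemma will be used to prescribe weights.

\begin{lemma}\label{absorb}
Let $G$ be an infinite pseudocompact group of weight $\sigma$ with $r_0(G)<m(\sigma)$. Then $G$ is algebraically isomorphic to $G\oplus\Z(p^k)^{(m(\sigma))}$ for some prime $p$ and some $k\ge1$.
\end{lemma}

\begin{proof}
Choose $n\ge1$ with $nG=\{0\}$ or $m(w(nG))\le r_0(G)$. Then $w(nG)<\sigma$, so $\overline G/n\overline G$ has weight $\sigma$. The image of $G$ in this group is $\gd$-dense, whence $|G/nG|\ge m(\sigma)$. The group $G/nG$ has a finite filtration whose factors are quotients of groups $G/pG$ with $p\mid n$. So $|G/pG|\ge m(\sigma)$ for some prime $p$.

Let $B\cong\Z^{(\beta_0)}\oplus\bigoplus_{k\ge1}\Z(p^k)^{(\beta_k)}$ be a $p$-basic subgroup of $G$ \cite[\S32]{Fuchs}. From $G=B+pG$ we get $\sum_{k\ge0}\beta_k\ge m(\sigma)$. Since $\beta_0<m(\sigma)$ and $\cf(m(\sigma))>\omega$, some $k\ge1$ has $\beta_k\ge m(\sigma)$. The subgroup $\Z(p^k)^{(\beta_k)}$ is bounded and pure in $G$, hence a direct summand \cite[27.5]{Fuchs}. The conclusion follows.
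\end{proof}

For refinements we need the rank $r_0(G)$ to be realized by a pseudocompact \emph{subgroup} of $G$. The groups in the next lemma are the nonsingular groups of \cite{DGM}.

\begin{lemma}\label{free}
Let $G$ be a pseudocompact group such that no $nG$, $n\ge1$, is metrizable. Then $G$ has a nonmetrizable pseudocompact subgroup $F$ that is algebraically free and has cardinality $r_0(G)$.
\end{lemma}

\begin{proof}
Choose a free subgroup $F_0$ with $G/F_0$ torsion. The subgroups $H_n=\{x\in G:nx\in F_0\}$, $n\ge1$, cover $G$. By Lemma~\ref{Lambda}(3), the closure of some $H_n$ in the $\gd$-topology has nonempty interior. Being a subgroup, this closure contains some $N\in\Lambda(G)$. Then $H_n\cap N$ is $\gd$-dense in $N$, and so it is pseudocompact.

The group $F=n(H_n\cap N)\subseteq F_0$ is free, pseudocompact and dense in $nN$. By Lemma~\ref{Lambda}(2) it is not metrizable, and so $r_0(F)=|F|\ge\cc$. Since $N/F$ is torsion and $|G/N|\le\cc$, we obtain $r_0(G)=|F|$.
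\end{proof}

\section{Pseudocompact topologies with property $\sharp$}

Finite products of groups preserve pseudocompactness \cite{CRoss66} and property~$\sharp$ \cite[Proposition 2.4]{GM}. A precompact group with property~$\sharp$ has no infinite compact subsets \cite[Lemma 2.3]{GM}. With these facts the blocks can be assembled into an answer to Question~\ref{Q1}.

\begin{theorem}\label{main}
Let $G$ be an infinite Abelian group that admits a pseudocompact group topology.
\begin{enumerate}
\item $G$ admits a pseudocompact group topology of weight $m(|G|)$ with property~$\sharp$, and hence with no infinite compact subsets.
\item $G$ admits a pseudocompact group topology of weight $\sigma$ with property~$\sharp$ if and only if $\sigma\ge m(|G|)$ and $G$ admits some pseudocompact group topology of weight $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Decompose $G$ by Theorem~\ref{decomp}. Each block $A$ satisfies $m(m(|A|))\le\rho(A)$, by part (3) of that theorem. Proposition~\ref{block} gives $A$ a pseudocompact group topology of weight $m(|A|)$ with property~$\sharp$. If $A_0$ is finite, give it the discrete topology. The product topology on $G$ is pseudocompact and has property~$\sharp$. Its weight is $m(|G|)$, because some block has size $|G|$.

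(2) Necessity follows from Lemma~\ref{lower}. Conversely, suppose that $G$ carries a pseudocompact group topology of weight $\sigma\ge m(|G|)$.

\emph{Case 1: $m(\sigma)\le r_0(G)$.} Then $A_0$ is a block of type $0$, and Proposition~\ref{block} lets us give it weight $\sigma$ in the construction above.

\emph{Case 2: $r_0(G)<m(\sigma)$.} By Lemma~\ref{absorb}, $G\cong G\oplus A$ with $A=\Z(p^k)^{(m(\sigma))}$. The group $A$ is a block with $\rho(A)=m(\sigma)$ and $m(|A|)\le m(|G|)\le\sigma$. Give $A$ the topology of weight $\sigma$ from Proposition~\ref{block}, give the other summand the topology from (1), and take the product.
\end{proof}

Comfort and van Mill \cite{CvM08} conjectured that the pseudocompact group topologies on an Abelian group, if there are any, have the finest precompact group topology as their supremum. They proved this in several cases, including torsion groups and groups of size at most $2^\cc$. The conjecture holds in general, and topologies with property~$\sharp$ suffice.

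\begin{corollary}\label{sup}
Let $G$ be an Abelian group that admits a pseudocompact group topology. Every character of $G$ is continuous for the supremum of two pseudocompact group topologies with property~$\sharp$. Hence the supremum of all such topologies is the finest precompact group topology on $G$.
\end{corollary}

\begin{proof}
We may assume that $G$ is infinite. Given a character $\chi$, repeat the proof of Theorem~\ref{main}(1), applying the last part of Proposition~\ref{block} to $\chi\rest A$ on each block $A$. The maps $h$ yield one product topology and the maps $h'$ another. Since $\chi\rest A=h'_s-h_s$ on each block, $\chi$ is continuous for their supremum.
\end{proof}

\section{Pseudocompact refinements with property $\sharp$}

To use Lemma~\ref{graph} we need homomorphisms that map every $N\in\Lambda(G)$ onto a $\gd$-dense set, and that still do so after the changes made in Lemma~\ref{patch}. We construct them in the following setting, which remains fixed through Proposition~\ref{robust}.

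\begin{itemize}
\item[(S1)] $M$ is a free group, or a group of prime exponent $p$, with basis $B$ and cardinality $\kappa\ge\cc$. We put $L=\T$ in the first case and $L=\Z(p)$ in the second.
\item[(S2)] $\cU$ is a nonempty family of subgroups of $M$, each of cardinality $\kappa$ and index at most $\cc$. The intersection of countably many members of $\cU$ always contains a member.
\item[(S3)] $M$ is nonmeagre in itself for the group topology, possibly not Hausdorff, that has $\cU$ as a base at $0$.
\end{itemize}

For $S\subseteq B$, put $M_S=\langle S\rangle$ and let $\pr_S\colon M\to M_S$ be the projection. The \emph{support} of $x\in M$ is the least $S$ with $x\in M_S$; it is finite. Closure and category always refer to $M$. We shall use two simple facts. The closure of a nonmeagre subgroup contains a member of $\cU$. A subgroup of countable index in a nonmeagre subgroup is nonmeagre.

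The first lemma adapts an argument of Comfort and van Mill \cite{CvM07}.

\begin{lemma}\label{split}
There is a partition $B=D\cup E$ such that $M_D$ is nonmeagre and $|\pr_E(U)|=\kappa$ for every $U\in\cU$.
\end{lemma}

\begin{proof}
Call $S\subseteq B$ \emph{large} if $|\pr_S(U)|=\kappa$ for all $U\in\cU$, and \emph{small} otherwise. It suffices to find pairwise disjoint large sets $E_n$, $n<\omega$. Indeed, supports are finite, so the subgroups $M_{B\setminus E_n}$ then cover $M$, and one of them is nonmeagre.

If $\kappa>\cc$, every $S\subseteq B$ of size $\kappa$ is large, because $\pr_S(U)$ has index at most $\cc$ in $M_S$. This settles that case.

Let $\kappa=\cc$. The set $B$ is large, singletons are small, and subsets of small sets are small. Suppose that $S$ is the disjoint union of small sets $S_n$, $n<\omega$. By (S2), a single $U\in\cU$ satisfies $|\pr_{S_n}(U)|<\cc$ for all $n$. Then $\pr_S(U)\subseteq\bigoplus_n\pr_{S_n}(U)$ has size less than $\cc$, since $\cf(\cc)>\omega$. So the small sets form a $\sigma$-ideal.

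If a large set could not be split into two large sets, its large subsets would form a countably complete free ultrafilter. No such ultrafilter exists on a set of size at most $\cc$. Repeated splitting therefore gives the sets $E_n$.
\end{proof}

Deleting countably many generators from $M_D$ may shrink its closure. The key point is that this can happen in only $\cc$ ways, however large $\kappa$ and $\cU$ are.

\begin{lemma}\label{few}
Let $D\subseteq B$ be such that $M_D$ is nonmeagre. Then there are at most $\cc$ subgroups of the form $\cl(M_{D\setminus X})$ with $X\subseteq B$ countable.
\end{lemma}

\begin{proof}
By the support of a character $\chi$ of $M_D$ we mean $\{b\in D:\chi(b)\ne0\}$. Let $W$ be the group of those characters of $M_D$ that have countable support and vanish on $U\cap M_D$ for some $U\in\cU$. We first show that $|W|\le\cc$.

Suppose not. At most $\cc$ characters have a given countable support, and $\cc^\omega=\cc$. By the $\Delta$-system lemma there are $\cc^+$ members of $W$ whose supports pairwise intersect in the same countable set $R$. We may assume that they all agree on $R$. Arranging them in disjoint pairs and subtracting, we obtain $\cc^+$ nonzero members of $W$ with pairwise disjoint supports. Divide these into disjoint sets $W_n$, $n<\omega$, each of size $\cc^+$, and put
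\[ H_n=\bigcap_{\chi\in W_n}\ker\chi. \]
Each element of $M_D$ is annihilated by all but finitely many of these characters, so $M_D=\bigcup_nH_n$. Hence some $H_n$ is nonmeagre, and $\cl(H_n)$ contains some $U\in\cU$. The subgroup $H_n$ is closed in $M_D$, being an intersection of relatively open subgroups. So $U\cap M_D\subseteq H_n$, and $|M_D/H_n|\le\cc$. But choosing one point from the support of each $\chi\in W_n$ gives $\cc^+$ elements in distinct cosets of $H_n$. This contradiction proves that $|W|\le\cc$.

Let $X_0$ be the union of the supports of the members of $W$, so that $|X_0|\le\cc$. Let $X\subseteq B$ be countable, $b\in D\setminus X_0$ and $U\in\cU$. Every character of $M_D$ that vanishes on $M_{D\setminus X}+(U\cap M_D)$ belongs to $W$, and therefore vanishes at $b$. It follows that $b\in M_{D\setminus X}+(U\cap M_D)$. As $U$ was arbitrary, $b\in\cl(M_{D\setminus X})$. Consequently
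\[ \cl(M_{D\setminus X})=\cl(M_{D\setminus(X\cap X_0)}). \]
Since $X_0$ has at most $\cc$ countable subsets, the lemma follows.
\end{proof}

\begin{proposition}\label{robust}
There is a countably directed cover $\cJ$ of $B$ with
\[ |\cJ|\le\bigl(\min\{\kappa,\,|\cU|+\omega\}\bigr)^\omega \]
that has the following property. For every infinite $\sigma$ with $m(\sigma)\le\kappa$, there is a homomorphism $g\colon M\to L^\sigma$ such that $g(U\cap M_{B\setminus X})$ is $\gd$-dense in $L^\sigma$ for all $U\in\cU$ and $X\in\cJ$.
\end{proposition}

\begin{proof}
We begin with a recursion of the kind used in \cite{CG}. Let $\cV$ be a nonempty family of at most $\kappa$ subgroups of $M$, each of size $\kappa$. We can choose nonzero elements
\[ z_{V,i,\xi}\in V\qquad(V\in\cV,\ i<\omega_1,\ \xi<\kappa) \]
with pairwise disjoint supports. Indeed, order the indices in type $\kappa$. At each step the union $S$ of the earlier supports satisfies $|M_S|<\kappa$, so $\pr_S$ has a nonzero kernel on $V$.

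These elements are independent. Hence, if $m(\sigma)\le\kappa$ and $\{d_\xi:\xi<\kappa\}$ is $\gd$-dense in $L^\sigma$, there is a homomorphism $f\colon M\to L^\sigma$ with
\[ f(z_{V,i,\xi})=d_\xi\qquad\text{for all }V,i,\xi. \]
The extension to $M$ uses divisibility if $L=\T$, and linear algebra if $L=\Z(p)$. It remains to choose $\cV$, $\cJ$ and $g$.

\emph{Case 1: $|\cU|\le\kappa$.} Take $\cV=\cU$ and $g=f$. For $i<\omega_1$, let $X_i$ consist of the elements of $B$ that lie in the support of no $z_{V,j,\xi}$ with $j\ge i$. These sets increase and cover $B$; let $\cJ=\{X_i:i<\omega_1\}$. Since $z_{U,i,\xi}\in U\cap M_{B\setminus X_i}$, the image of this subgroup contains every $d_\xi$.

\emph{Case 2: $|\cU|>\kappa$.} Let $\cJ$ be the family of all countable subsets of $B$, which has size $\kappa^\omega$. Take $D$ and $E$ from Lemma~\ref{split}, and put
\[ V_X=M_E\cap\cl(M_{D\setminus X}),\qquad \cV=\{V_X:X\in\cJ\}. \]
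By Lemma~\ref{few}, $|\cV|\le\cc\le\kappa$.

We check that $|V_X|=\kappa$. The subgroup $M_{D\setminus X}$ has countable index in $M_D$, so its closure contains some $U_0\in\cU$. If $u\in U_0\cap M_{B\setminus X}$, then $\pr_D(u)\in M_{D\setminus X}$, and hence $\pr_E(u)=u-\pr_D(u)\in V_X$. Thus $V_X$ contains $\pr_E(U_0\cap M_{B\setminus X})$. This subgroup has countable index in $\pr_E(U_0)$, so it has size $\kappa$.

Let $f$ be as above for this family $\cV$, and put $g=f\circ\pr_E$. Fix $U\in\cU$ and $X\in\cJ$, and write $V=V_X$. The supports of the chosen elements are pairwise disjoint and $X$ is countable. So there is $i<\omega_1$ with $z_{V,i,\xi}\in M_{E\setminus X}$ for all $\xi<\kappa$. Since $V\subseteq U+M_{D\setminus X}$, we can write
\[ z_{V,i,\xi}=u_\xi+x_\xi,\qquad u_\xi\in U,\quad x_\xi\in M_{D\setminus X}. \]
Then $u_\xi\in U\cap M_{B\setminus X}$ and $\pr_E(u_\xi)=z_{V,i,\xi}$. Hence $g(u_\xi)=d_\xi$ for every $\xi<\kappa$.
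\end{proof}

We can now answer Question~\ref{Q2}.

\begin{theorem}\label{refine}
For a pseudocompact Abelian group $(G,\cT)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\cT$ is contained in a pseudocompact group topology with property~$\sharp$.
\item[(b)] $\cT$ is contained in a pseudocompact group topology with no infinite compact subsets.
\item[(c)] $\cT$ is contained in a pseudocompact group topology with no nontrivial convergent sequences.
\item[(d)] For every $n\ge1$, the subgroup $nG$ of $(G,\cT)$ is finite or nonmetrizable.
\end{enumerate}
When these conditions hold, the topology in \textup{(a)} can be chosen of weight at most $w(G,\cT)^\omega$.
\end{theorem}

\begin{proof}
We have (a)$\Rightarrow$(b) by \cite[Lemma 2.3]{GM}, and (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d). Suppose that $nG$ is infinite and $\cT$-metrizable, and let $\cT'\supseteq\cT$ be a pseudocompact group topology. For $\cT'$, the group $nG$ is pseudocompact and $\{0\}$ is a $\gd$-subset of it. So $\{0\}\in\Lambda(nG)$, and by Lemma~\ref{Lambda}(1) $nG$ is $\cT'$-metrizable. It is therefore an infinite compact metrizable subspace of $(G,\cT')$, and it contains a nontrivial convergent sequence.

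(d)$\Rightarrow$(a). We may assume that $G$ is infinite. Fix a decomposition $G=A_0\oplus\dots\oplus A_l$ as in Theorem~\ref{decomp}, with projections $\pi_i\colon G\to A_i$. These projections need not be continuous.

\smallskip
\noindent\emph{Claim. Let $G$ carry any pseudocompact group topology satisfying \textup{(d)}, and let $A=A_i$ be one of the blocks. Then there are $\sigma\le w(G)^\omega$ and a full homomorphism $h\colon A\to L_A^\sigma$ such that $h(\pi_i(N))$ is $\gd$-dense in $L_A^\sigma$ for every $N\in\Lambda(G)$.}
\smallskip

Put $\kappa=\rho(A)$, so that $\kappa\ge\cc$. We first define a pseudocompact subgroup $P$ of $G$ and a homomorphism $q\colon P\to A$ such that $M=q(P)$ satisfies (S1) and
\begin{equation}\label{local}
|q(N)|=\kappa\qquad\text{for all }N\in\Lambda(P).
\end{equation}

If $A$ has type $0$, then $G$ is not torsion, so by (d) no $nG$ with $n\ge1$ is metrizable. Let $P$ be the free subgroup given by Lemma~\ref{free}, and let $q=\pi_0\rest P$. The kernel of $\pi_0$ is torsion, so $q$ is injective. Now \eqref{local} follows from Lemma~\ref{Lambda}(2), applied to $P$ with $n=1$.

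If $A$ has type $p^k$, let $P=G$ and $q=p^{k-1}\pi_i$. Then $M=p^{k-1}A$ has exponent $p$. The group $n_iG$ is infinite, hence nonmetrizable. By Lemma~\ref{Lambda}(2), $|n_iN|=\kappa$ for all $N\in\Lambda(G)$. Moreover
\[ n_iN\subseteq q(N)\oplus n_i\bigoplus_{j\ne i}A_j, \]
and the second summand has size less than $\kappa$. This gives \eqref{local}.

In both cases $\cU=\{q(N):N\in\Lambda(P)\}$ satisfies (S2), and $|\cU|\le w(G)^\omega$. The map $q$ is continuous and open from $P$, with its $\gd$-topology, onto $M$. Preimages of nowhere dense sets are therefore nowhere dense, and (S3) follows from Lemma~\ref{Lambda}(3).

Choose a basis $B$ of $M$, take $\cJ$ from Proposition~\ref{robust}, and put $\sigma=|\cJ|\cdot m(|A|)$. Since $m(|A|)\le m(2^{w(G)})\le w(G)^\omega$, we have $\sigma\le w(G)^\omega$. We also have $\sigma\le\kappa^\omega\cdot m(|A|)$, so $m(\sigma)\le\kappa$ by Theorem~\ref{decomp}(3). Proposition~\ref{robust} provides $g\colon M\to L^\sigma$. Lemma~\ref{patch}, with $Y=B$, then provides a full homomorphism $h\colon A\to L_A^\sigma$.

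Let $N\in\Lambda(G)$ and let $I\subseteq\sigma$ be countable. Then $U=q(N\cap P)$ belongs to $\cU$, and for a suitable $X\in\cJ$,
\[ h_I(U)\supseteq g_I(U\cap M_{B\setminus X})=L^I. \]
For type $0$ this shows that $h_I(\pi_i(N))=\T^I$. For type $p^k$, put $Q=\Z(p^k)^I$ and $H=h_I(\pi_i(N))$. We have shown that $p^{k-1}H=\Z(p)^I=p^{k-1}Q$. The kernel of multiplication by $p^{k-1}$ on $Q$ is $pQ$, so $Q=H+pQ$. Iterating gives $Q=H+p^kQ=H$. The Claim is proved.

\smallskip
By the Claim and Lemma~\ref{graph}, there is a pseudocompact refinement of weight at most $w(G)^\omega$ for which $h\circ\pi_i$ is continuous. This refinement still satisfies (d). Indeed, if $nG$ is metrizable for it, then $nG$ is compact for it, and the two topologies agree on $nG$. We can therefore treat the blocks one after another. The result is a pseudocompact group topology $\cT'\supseteq\cT$ of weight at most $w(G,\cT)^\omega$, together with a full homomorphism $h^i$ on each block $A_i$, such that every $h^i\circ\pi_i$ is $\cT'$-continuous.

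Let $\varphi$ be a character of a countable subgroup $C$ of $G$, and extend it to a character of $G$. If $A_0$ is finite, some continuous character agrees with $\varphi$ on $A_0$, because continuous characters separate points. In that case we subtract it, and so assume that $\varphi$ vanishes on $A_0$. For each block $A_i$, choose a coordinate $\chi_i$ of $h^i$ that agrees with $\varphi$ on $\pi_i(C)$. The sum of the characters $\chi_i\circ\pi_i$ is $\cT'$-continuous and agrees with $\varphi$ on $C$. Hence $\cT'$ has property~$\sharp$.
\end{proof}

\begin{remark}
Condition (d) holds for every nonmetrizable pseudocompact group $G$ that is connected, torsion-free, or of prime exponent. If $G$ is connected, then $\overline G$ is divisible and each $nG$ is dense. If $G$ is torsion-free and $nG$ is metrizable, then $\{0\}$ is a $\gd$-subset of $G$, so $G$ is metrizable. The case of prime exponent is immediate. On the other hand, (d) fails for the nonmetrizable compact group $\Z(2)^{\omega_1}\times\T$.
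\end{remark}

When (d) fails, the whole obstruction lies in one compact metrizable subgroup.

\begin{theorem}\label{modK}
Let $(G,\cT)$ be any pseudocompact Abelian group. Among the metrizable subgroups of the form $nG$, $n\ge0$, there is a largest one, $K$. There is a pseudocompact group topology $\cT'\supseteq\cT$ for which $K$ is compact and $(G,\cT')/K$ has property~$\sharp$.
\end{theorem}

\begin{proof}
If $aG$ and $bG$ are metrizable, then they are compact, and $aG+bG$ is compact metrizable. It contains $(a-b)G$. So the integers $n$ for which $nG$ is metrizable form a subgroup $n_0\Z$ of $\Z$, and $K=n_0G$ is the required largest subgroup. It is compact.

Let $\pi\colon G\to G/K$ be the quotient map. If $n(G/K)=(nG+K)/K$ is metrizable, then so is $nG+K$, being an extension of metrizable groups. In that case $nG\subseteq K$ and $n(G/K)=\{0\}$. Thus $G/K$ satisfies (d). By Theorem~\ref{refine}, its topology has a pseudocompact refinement $\mathcal S$ with property~$\sharp$.

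Let $\cT'$ be the coarsest refinement of $\cT$ that makes $\pi\colon G\to(G/K,\mathcal S)$ continuous. It is a group topology that agrees with $\cT$ on $K$. For $O\in\cT$ and $O'\in\mathcal S$ we have $\pi(O\cap\pi^{-1}(O'))=\pi(O)\cap O'\in\mathcal S$. So $\mathcal S$ is the quotient topology of $\cT'$.

Finally, let $f$ be a $\cT'$-continuous real function. Since $K$ is compact, $x\mapsto\max_{y\in K}|f(x+y)|$ is continuous. It factors through the pseudocompact group $(G/K,\mathcal S)$, so it is bounded. Hence $f$ is bounded and $\cT'$ is pseudocompact.
\end{proof}

\section{Property $\sharp$ and reflexive refinements}

A topological Abelian group is \emph{reflexive} if evaluation is a topological isomorphism onto its bidual, both duals carrying the compact-open topology. Pseudocompact Abelian groups with no infinite compact subsets are reflexive, by \cite[Theorem 6.1]{GM} and, independently, \cite{ACDT}. Theorem~\ref{main} therefore removes SCH from the corresponding corollary in \cite{GM}.

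\begin{corollary}
An infinite Abelian group that admits a pseudocompact group topology admits one that is reflexive and not compact.
\end{corollary}

Theorem~\ref{modK} gives a version for refinements, with no restriction on the group or on its topology.

\begin{theorem}\label{reflexive}
Every pseudocompact group topology $\cT$ on an Abelian group $G$ is contained in a reflexive pseudocompact group topology. If $\cT$ is not metrizable, the latter can be chosen noncompact.
\end{theorem}

\begin{proof}
Take $K$ and $\cT'$ from Theorem~\ref{modK}. The quotient $(G,\cT')/K$ is pseudocompact and has no infinite compact subsets, so it is reflexive. Banaszczyk, Chasco and Mart\'in-Peinador \cite[Theorem 2.6]{BCM} proved that a topological Abelian group whose continuous characters separate points is reflexive whenever its quotient by some compact subgroup is reflexive. Hence $(G,\cT')$ is reflexive.

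If $\cT$ is not metrizable, then $G/K$ is infinite. So $(G,\cT')/K$ is not compact, and neither is $(G,\cT')$.
\end{proof}

\end{document}
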